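\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\Cech}{\check{C}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{GL}
\newcommand{\gHom}{{}^{*}\!\Hom}

\begin{document}
\title{The inverse problem for local cohomology with monomial support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S=K[x_1,\dots,x_n]$ carry its $\ZZ^n$-grading and let $I$ be a monomial ideal. Which graded modules have the form $H^i_I(M)$ with $M$ finitely generated and graded? D.~Lu answered this for the maximal ideal and posed the general case as an open problem. We prove that no effective characterization exists: for one squarefree monomial ideal $I$ and one integer $i$, the question is undecidable over every field. We also construct an algebraic family of modules $N_\lambda$, with constant Hilbert function, in which the local cohomology modules are exactly those with $\lambda$ a root of unity. In the positive direction, we give a characterization when $I$ is a complete intersection, and we show that direct summands of local cohomology modules can be recognized for every monomial ideal.
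\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and give $S=K[x_1,\dots,x_n]$ the $\ZZ^n$-grading in which $\deg(x_j)$ is the $j$-th unit vector $\varepsilon_j$. Let $I$ be a monomial ideal and $M$ a finitely generated graded $S$-module. The module $H^i_I(M)$ is rarely finitely generated, but it is always \emph{finitely determined}: it can be recovered from finitely many of its graded components and the matrices between them. These data are computable; see \cite{EMS,Miller,HelmMiller}, and \cite{Mustata,Yanagawa} for the case $M=S$.

We study the inverse problem. Call a graded module $N$ \emph{$(I,i)$-realizable} if $N\cong H^i_I(M)$ for a finitely generated graded module $M$, and call such an $M$ a \emph{source} of $N$. When $I=(x_1,\dots,x_n)$, the use of syzygies to realize modules of finite length is classical ({\it cf.} \cite{EvansGriffith}), and Lu \cite{Lu} recently gave a complete answer. For $i<n$ the realizable modules form a Serre subcategory, described by a condition on the degrees of the nonzero components, and for $i=n$ they are the second cosyzygies. In \cite[Section 8]{Lu} he asked for the analogous results for monomial complete intersections, and for a characterization of the realizable modules when $I$ is an arbitrary monomial ideal.

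Our main theorem says that the latter problem has no effective solution. The input of an algorithm will always be a finitely determined module given by matrices over the prime field of $K$.

\begin{theorem}
\label{undecidable}
There are integers $n,i$ and a squarefree monomial ideal $I\subseteq S$, with generators independent of $K$, such that the following hold over every field $K$.
\begin{enumerate}
\item No algorithm decides whether a given module $N$ is $(I,i)$-realizable.
\item No computable function of $N$ bounds the least number of generators of a source of an $(I,i)$-realizable module $N$.
\end{enumerate}
\end{theorem}

Fixing the size of $N$ does not lead to a description by finitely many polynomial conditions either.

\begin{theorem}
\label{roots}
There are integers $n,i$, a squarefree monomial ideal $I\subseteq S$, and finitely determined modules $N_\lambda$, $\lambda\in K^\times$, with the following properties. The $N_\lambda$ all have the same Hilbert function and are given by matrices whose entries are Laurent polynomials in $\lambda$. The module $N_\lambda$ is $(I,i)$-realizable if and only if $\lambda$ is a root of unity.
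\end{theorem}

Both results are proved in Section \ref{applications}. They come from Theorem \ref{universality}, which shows that realizability can express whether a representation of a finite poset embeds in a local system of finite rank. The module $N$ records the representation. The local system cannot be seen in $N$, but it can be extracted from any source of $N$. Theorem \ref{undecidable} then follows from a theorem of Slobodskoi \cite{Slobodskoi} on finite quotients of finitely presented groups.

Section \ref{posets} turns representations of posets into modules with prescribed local cohomology along many ideals. Section \ref{blocks} collects those ideals into one by adjoining variables, and Section \ref{embedding} combines the two constructions. Section \ref{positive} contains the positive results. There we characterize the realizable modules for every monomial complete intersection, and we give an algorithm that recognizes direct summands of realizable modules for every monomial ideal.

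Here are our conventions. Polynomial rings carry the fine grading, and all modules and maps are graded. For $\nu\geq0$, a module $N$ is \emph{$\nu$-determined} if each $N_a$ has finite dimension and $x_j\colon N_a\to N_{a+\varepsilon_j}$ is bijective whenever $a_j\geq\nu$ or $a_j\leq-\nu-2$. Such modules, and the maps between them, are equivalent to their restrictions to the box $[-\nu-1,\nu]^n$. Finitely determined means $\nu$-determined for some $\nu$. A $\nu$-determined module $M$ is \emph{$\nu$-bounded} if $M_a=0$ as soon as some $a_j<-\nu$. A module with a finite presentation in degrees belonging to $[-\nu,\nu]^n$ is $\nu$-bounded, and a $\nu$-bounded module is finitely generated. A \emph{squarefree} module is a $1$-determined module that vanishes outside $\NN^n$. Finally, $\Cech(J)$ denotes the extended \v{C}ech complex on a set of monomial generators of $J$, so that $H^j_J(M)=H^j(\Cech(J)\otimes M)$.

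\section{Modules attached to representations of posets}
\label{posets}

In this section $Q$ is a finite poset. A \emph{representation} of $Q$ is a covariant functor $V$ from $Q$ to finite dimensional $K$-vector spaces. It is a \emph{local system} if all the maps $V_q\to V_{q'}$, $q\leq q'$, are bijective. We put $\dn q=\{q'\mid q'\leq q\}$, and we call $Z\subseteq Q$ a \emph{lower set} if $\dn q\subseteq Z$ for all $q\in Z$.

Let $K_q$ be the representation that equals $K$, with identity maps, on the elements $\geq q$ and is zero elsewhere. It is projective because $\Hom(K_q,V)=V_q$. Choose a finite projective resolution $F\to V$, placed in cohomological degrees $\leq0$, and write
\[F=\bigoplus_{q\in Q}C_q\otimes_K K_q\]
with finite dimensional graded vector spaces $C_q$. The differential of $F$ amounts to a differential on $C=\bigoplus_qC_q$ that sends $C_q$ into $\bigoplus_{q'\leq q}C_{q'}$. So each lower set $Z$ gives a subcomplex $C_Z=\bigoplus_{q\in Z}C_q$.

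\begin{definition}
For a lower set $Z$, put $H^e(Z;V)=H^e(C_Z)$.
\end{definition}

The complex $C_Z$ is the colimit of $F$ over $Z$. Hence these spaces, and the maps induced by inclusions of lower sets, do not depend on $F$.

\begin{lemma}
\label{colimits}
\begin{enumerate}
\item $H^0(\dn q;V)=V_q$, naturally in $q$, and $H^e(\dn q;V)=0$ for $e\neq0$.
\item If $Z\subseteq Y$ are lower sets, then $H^e(Z;V)=H^e(Z;V|_Y)$, naturally in $Z$.
\item Suppose that $\dn t\cap\dn q'=\dn q$ and $V_t=0$. Then $H^{-1}(\dn t\cup\dn q';V)$ is the kernel, and $H^0(\dn t\cup\dn q';V)$ is the cokernel, of $V_q\to V_{q'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The complex $C_{\dn q}$ is the value of $F$ at $q$, which gives (1). The restriction of $K_q$ to $Y$ is projective if $q\in Y$ and zero otherwise, which gives (2). For (3), apply (1) to the exact sequence
\[0\to C_{\dn q}\to C_{\dn t}\oplus C_{\dn q'}\to C_{\dn t\cup\dn q'}\to0.\qedhere\]
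\end{proof}

Our goal is to identify these spaces with local cohomology modules over
\[R=K[\,y_{q,l,h}\mid q\in Q,\ 1\leq l\leq3,\ 1\leq h\leq 3\,].\]
We say that $y_{q,l,h}$ lies in \emph{row} $q$ and \emph{column} $l$.

\begin{definition}
A \emph{row prime} is an ideal of $R$ generated by all the variables in a (possibly empty) set of rows. A \emph{row ideal} is an intersection of one or more row primes. Let $\p_q$ be the row prime generated by the rows outside $\dn q$. For a row ideal $J$, put
\[Z(J)=\{q\in Q\mid J\subseteq\p_q\}.\]
\end{definition}

Sums and intersections of row ideals are row ideals. Each $Z(J)$ is a lower set, and
\[Z(\p_q)=\dn q,\qquad Z(J+J')=Z(J)\cap Z(J'),\qquad Z(J\cap J')=Z(J)\cup Z(J').\]
For $q\in Q$ and a nonempty set $\kappa\subseteq\{1,2,3\}$, let $R_{q,\kappa}$ be the quotient of $R/\p_q$ by all variables whose column is not in $\kappa$. There are natural surjections $R_{q,\kappa}\to R_{q',\kappa'}$ for $q'\leq q$ and $\kappa'\subseteq\kappa$.

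\begin{lemma}
\label{acyclic}
Let $J$ be a row ideal. Then $H^1_J(R_{q,\kappa})=H^2_J(R_{q,\kappa})=0$. The module $H^0_J(R_{q,\kappa})$ equals $R_{q,\kappa}$ if $q\in Z(J)$ and is zero otherwise.
\end{lemma}
\begin{proof}
If $q\in Z(J)$, then $J$ annihilates $R_{q,\kappa}$. Otherwise every minimal prime of $J$ contains a row $q'\leq q$, and so its image contains at least three variables of the polynomial ring $R_{q,\kappa}$. Thus $JR_{q,\kappa}$ has grade at least $3$.
\end{proof}

The following theorem is the main result of this section. The three columns are there to confine the local cohomology to degree $0$.

\begin{theorem}
\label{prescribed}
Assume that $Q$ has a greatest element $\omega$ and that $V_\omega=0$. Then there is a squarefree $R$-module $L$ such that, for every row ideal $J$ and for $e\in\{-1,0\}$,
\[H^{2+e}_J(L)\cong H^e(Z(J);V),\]
where the right side is placed in degree $0$. For $J\subseteq J'$, the natural map $H^{2+e}_{J'}(L)\to H^{2+e}_J(L)$ corresponds to the map induced by $Z(J')\subseteq Z(J)$.
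\end{theorem}
\begin{proof}
Let $B$ be the simplicial chain complex of the $2$-simplex on $\{1,2,3\}$, with the nonempty face $\kappa$ in cohomological degree $3-|\kappa|$. Its only cohomology is $K$ in degree $2$. The differential of $C\otimes_KB$ and the surjections $R_{q,\kappa}\to R_{q',\kappa'}$ make
\[E=\bigoplus_{q,\kappa}C_q\otimes_K R_{q,\kappa}\]
a complex of squarefree $R$-modules, with $C_q^e\otimes R_{q,\kappa}$ in cohomological degree $e+3-|\kappa|$. For a lower set $Z$, the summands with $q\in Z$ form a subcomplex $E_Z$.

We compute its cohomology in each internal degree $a\geq0$. For $a=0$ we have $(E_Z)_0=C_Z\otimes B$. Let $a\neq0$, and let $\rho$ and $\gamma$ be the sets of rows and of columns that meet the support of $a$. Then
\[(E_Z)_a=\Big(\bigoplus_{q\in Z,\ \rho\subseteq\dn q}C_q\Big)\otimes\Big(\bigoplus_{\kappa\supseteq\gamma}K\kappa\Big)\]
is the tensor product of a quotient complex of $C_Z$ and a quotient complex of $B$. As $\gamma\neq\emptyset$, the second factor is exact unless $\gamma=\{1,2,3\}$, and in that case it is $K$ in cohomological degree $0$. The first factor lies in degrees $\leq0$. So $(E_Z)_a$ has no cohomology in positive degrees, and
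\begin{equation}
\label{EZ}
H^j(E_Z)=H^{j-2}(Z;V)\quad\text{for } j\geq1,
\end{equation}
concentrated in internal degree $0$ and naturally in $Z$.

For $Z=Q=\dn\omega$ the right side vanishes. Hence, with $L=\ker(E^0\to E^1)$, the sequence
\[0\to L\to E^0\to E^1\to E^2\to0\]
is exact, and $L$ is squarefree. By Lemma \ref{acyclic}, this resolution computes $H^j_J(L)$ for $j\leq2$, naturally in $J$, and $H^0_J$ applied termwise to $E$ gives $E_{Z(J)}$. Therefore $H^j_J(L)=H^j(E_{Z(J)})$ for $j=1,2$, and (\ref{EZ}) completes the argument.
\end{proof}

\section{Local cohomology after adjoining blocks of variables}
\label{blocks}

We now show how one local cohomology module can record the local cohomology of $L$ along several ideals and in several cohomological degrees. As in \cite{Mustata,Yanagawa}, the components depend only on the signs of their degrees.

In this section $R$ is any polynomial ring over $K$ and $\Lambda$ is a nonempty finite set. For each $\alpha\in\Lambda$ we are given a monomial ideal $J_\alpha\subseteq R$ and a block $s_\alpha$ of $w_\alpha\geq1$ new variables. Put
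\[S=R[\,s_\alpha\mid\alpha\in\Lambda\,],\qquad I=\bigcap_{\alpha\in\Lambda}\big(J_\alpha S+(s_\alpha)\big).\]
Fix $i\geq2$. For $A\subseteq\Lambda$ we write
\[J_A=\sum_{\alpha\in A}J_\alpha,\qquad i(A)=i-1-\sum_{\alpha\in A}(w_\alpha-1).\]
If $c$ is a multidegree in the new variables, $M_{[c]}$ denotes the part of an $S$-module $M$ of that multidegree; it is a graded $R$-module. We say that $c$ has \emph{type} $A$ if its negative coordinates are exactly those in the blocks $s_\alpha$ with $\alpha\in A$.

\begin{proposition}
\label{selector}
Let $L$ be an $R$-module and $H=H^i_I(L\otimes_RS)$.
\begin{enumerate}
\item If $c$ has type $A\neq\emptyset$, then $H_{[c]}\cong H^{i(A)}_{J_A}(L)$. For all other $c$, $H_{[c]}=0$.
\item Between two degrees of the same type, a new variable acts as the identity. If $s_\alpha$ is a single variable $u$, then from type $A$ to type $A\setminus\{\alpha\}\neq\emptyset$ it acts as the natural map $H^{i(A)}_{J_A}(L)\to H^{i(A)}_{J_{A\setminus\{\alpha\}}}(L)$. Every other multiplication by a new variable has zero source or zero target.
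\end{enumerate}
\end{proposition}
\begin{proof}
Let $D_\alpha$ be the ordinary \v{C}ech complex over $R[s_\alpha]$ on the generators of $J_\alpha$ and the variables $s_\alpha$. The complement of $V(I)$ is the intersection of the complements of the sets $V(J_\alpha S+(s_\alpha))$. Since $i\geq2$, it follows that
\[H_{[c]}=H^{i-1}\Big(L\otimes_R\bigotimes_{\alpha}(D_\alpha)_{[c_\alpha]}\Big),\]
where $c_\alpha$ is the part of $c$ in the block $s_\alpha$ and all tensor products are over $R$. Each $(D_\alpha)_{[c_\alpha]}$ is a bounded complex of flat $R$-modules.

Up to quasi-isomorphism, $D_\alpha$ is the cone of the augmentation $\Cech(J_\alpha)\otimes_K\Cech(s_\alpha)\to R[s_\alpha]$, where $\Cech(s_\alpha)$ is formed over $K[s_\alpha]$. The complex $\Cech(s_\alpha)$ is exact in degree $c_\alpha$ unless all coordinates of $c_\alpha$ are negative, and then it is $K[-w_\alpha]$. This leaves three cases. If $c_\alpha\geq0$, the natural map $R\to(D_\alpha)_{[c_\alpha]}$ is a quasi-isomorphism. If all coordinates of $c_\alpha$ are negative, then $(D_\alpha)_{[c_\alpha]}=\Cech(J_\alpha)[1-w_\alpha]$. Otherwise $(D_\alpha)_{[c_\alpha]}$ is exact. This proves (1) and the first and last statements of (2).

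Suppose that $s_\alpha=\{u\}$. Restriction to the open set $u\neq0$ is a map of complexes $D_\alpha\to R[u,u^{-1}]$ that commutes with $u$. In $u$-degree $0$ it is a left inverse of the quasi-isomorphism $R\to(D_\alpha)_{[0]}$, and in $u$-degree $-1$ it is the augmentation $\Cech(J_\alpha)\to R$. So multiplication by $u$ from degree $-1$ to degree $0$ corresponds to the augmentation, which induces the natural map.
\end{proof}

A source need not have the form $L\otimes_RS$, but it behaves like one in degrees far from the origin.

\begin{proposition}
\label{far}
Let $M$ be a $\nu$-bounded $S$-module and $L=M_{[(\nu,\dots,\nu)]}$. For $\emptyset\neq A\subseteq\Lambda$, let $c(A)$ have coordinates $-\nu-1$ in the blocks indexed by $A$ and $\nu$ in the other blocks. Then
\[H^i_I(M)_{[c(A)]}\cong H^{i(A)}_{J_A}(L).\]
If $s_\alpha=\{u\}$ and $\{\alpha\}\subsetneq A$, multiplication by $u^{2\nu+1}$ corresponds to the natural map to $H^{i(A)}_{J_{A\setminus\{\alpha\}}}(L)$.
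\end{proposition}
\begin{proof}
The submodule $M'=\bigoplus_{c\geq(\nu,\dots,\nu)}M_{[c]}$ is a copy of $L\otimes_RS$ with $L$ placed in degree $(\nu,\dots,\nu)$. Call $c$ \emph{distant} if each coordinate is either $\geq\nu$ or $<-\nu$. For distant $c$ we have $M'_{[c]}=M_{[c]}$. If $c$ is distant and $b\geq0$, then $c+tb$ is distant for $t\gg0$, so $(M'_f)_{[c]}=(M_f)_{[c]}$ for every monomial $f$. Hence the $S$-linear map $H^i_I(M')\to H^i_I(M)$ is bijective in all distant degrees. Now apply Proposition \ref{selector} to $M'$.
\end{proof}

\section{Realizability and embeddings into local systems}
\label{embedding}

Fix a nonempty finite poset $P$. We will attach to it a pair $(I,i)$, and to each representation $W$ of $P$ a module $N(W)$.

Give $P\times\{0,1\}$ the product order. For each $q\in P\times\{0,1\}$ adjoin an element $t_q$ with $\dn t_q=\{t_q\}\cup\dn q$, and then adjoin a greatest element $\omega$. Call the resulting poset $Q$, and identify $P$ with its lower set $P\times\{0\}$. Let $R$ be the ring attached to $Q$ in Section \ref{posets}. For $q<q'$ in $P\times\{0,1\}$ we have $\dn t_q\cap\dn q'=\dn q$, and therefore $\p_{t_q}+\p_{q'}=\p_q$. We call the pair $q<q'$ \emph{vertical} if it has the form $(p,0)<(p,1)$, and \emph{horizontal} if it has the form $(p,1)<(p',1)$.

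\begin{definition}
\label{tests}
A \emph{test} is one of the following pairs $r=(J_r,e_r)$, consisting of a row ideal and an integer:
\begin{enumerate}
\item $(\p_\omega,0)$, where $\p_\omega$ is the zero ideal;
\item $(\p_{t_q},0)$ for $q\in P\times\{0,1\}$;
\item $(\p_{t_q}\cap\p_{q'},-1)$ for $q<q'$ vertical or horizontal;
\item $(\p_{t_q}\cap\p_{q'},0)$ for $q<q'$ horizontal.
\end{enumerate}
Put $i=\dim R+2$. Let $S$ be obtained from $R$ by adjoining a block $s_r$ of $w_r=i-2-e_r$ variables for each test $r$, and one variable $u_p$ for each $p\in P$. Put $n=\dim S$ and
\[I=\bigcap_{r}\big(J_rS+(s_r)\big)\ \cap\ \bigcap_{p\in P}\big(\p_pS+(u_p)\big).\]
\end{definition}

This is a squarefree monomial ideal of the kind considered in Section \ref{blocks}, with $\Lambda$ the disjoint union of $P$ and the set of tests, and with $J_p=\p_p$.

\begin{remark}
\label{degrees}
The sizes of the blocks have the following effect. If $A\subseteq\Lambda$ contains no test, then $i(A)=i-1>\dim R$. If it contains two or more, then $i(A)\leq i-1-2(i-3)<0$, since $\dim R\geq 9$. In both cases $H^{i(A)}_{J_A}(L)=0$ for every $R$-module $L$. If $A$ contains exactly one test $r$, then $i(A)=2+e_r$.
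\end{remark}

For a nonempty set $A\subseteq P$, put $Z_A=\bigcap_{p\in A}\dn p$. It is a lower set of $P$, and it grows when $A$ shrinks.

\begin{definition}
\label{NW}
Let $W$ be a representation of $P$. For each test $r$, define a module $N_r(W)$ over $K[u_p\mid p\in P]$ as follows. Given $c\in\ZZ^P$, let $A=\{p\mid c_p<0\}$ and put
\[N_r(W)_c=\begin{cases}H^{e_r}(Z(J_r)\cap Z_A;W)&\text{if }A\neq\emptyset,\\ 0&\text{if }A=\emptyset.\end{cases}\]
The variables act by the maps induced by inclusions of lower sets, and by zero when the target has $A=\emptyset$. Let $K[s]$ be the polynomial ring on all the blocks $s_r$, and put
\[N(W)=\bigoplus_r N_r(W)\otimes_KH^{w_r}_{(s_r)}(K[s]).\]
We view $N(W)$ as an $S$-module annihilated by the variables of $R$.
\end{definition}

The module $N(W)$ is $1$-determined. If $W$ is defined over the prime field, then so is $N(W)$, and it can be computed from $W$ by linear algebra.

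\begin{theorem}
\label{universality}
For a representation $W$ of $P$, the following are equivalent.
\begin{enumerate}
\item $N(W)$ is $(I,i)$-realizable.
\item $N(W)$ has a squarefree source.
\item $W$ embeds in a local system on $P$.
\end{enumerate}
If $N(W)$ has a source with $g$ generators, the local system can be chosen of rank at most $n^2g$.
\end{theorem}
\begin{proof}
Clearly (2) implies (1).

Assume (3). The embedding is a representation of $P\times\{0,1\}$, with $W$ on $P\times\{0\}$ and the local system on $P\times\{1\}$. Extend it by zero to a representation $V$ of $Q$, and let $L$ be the module given by Theorem \ref{prescribed}. The map $V_q\to V_{q'}$ is injective for vertical pairs and bijective for horizontal pairs. So by Lemma \ref{colimits}(1) and (3),
\[H^{2+e_r}_{J_r}(L)=H^{e_r}(Z(J_r);V)=0\]
for every test $r$. For $\emptyset\neq A\subseteq P$ we have $Z(J_r+J_A)=Z(J_r)\cap Z_A\subseteq P$. By Lemma \ref{colimits}(2),
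\[H^{2+e_r}_{J_r+J_A}(L)=H^{e_r}(Z(J_r)\cap Z_A;W),\]
concentrated in degree $0$ and naturally in $A$. In view of Remark \ref{degrees}, Proposition \ref{selector} now identifies the components of $H^i_I(L\otimes_RS)$, and the action of each variable, with those of $N(W)$. Thus $L\otimes_RS$ is a squarefree source, and (2) holds.

Assume (1), and let $M$ be a source with $g$ generators. Choose $\nu$ such that $M$ is $\nu$-bounded, and let $L$ be as in Proposition \ref{far}. Define a representation of $Q$ by
\[V_q=H^2_{\p_q}(L)_0,\]
with the natural maps coming from $\p_{q'}\subseteq\p_q$ for $q\leq q'$. Every graded component of $M$ has dimension at most $g$, and so does every component of a monomial localization of $L$. The \v{C}ech complex therefore gives $\dim V_q\leq n^2g$.

We compare $H^i_I(M)$ and $N(W)$ in the degrees $c(A)$ of Proposition \ref{far}. Taking $A=\{r\}$, we find that
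\begin{equation}
\label{vanishing}
H^{2+e_r}_{J_r}(L)=0\quad\text{for every test }r.
\end{equation}
Next let $A$ consist of the test $(\p_\omega,0)$ and of all elements of $P$ that are $\geq p$. Then $J_A=\p_p$, and the corresponding component of $N(W)$ is $H^0(\dn p;W)=W_p$. Hence $V_p\cong W_p$. For $p\leq p'$, both $V_p\to V_{p'}$ and $W_p\to W_{p'}$ are multiplication by the product of the $u_{p''}^{2\nu+1}$ with $p''\geq p$ and $p''\not\geq p'$. So the restriction of $V$ to $P\times\{0\}$ is isomorphic to $W$.

Finally, let $q<q'$ be vertical or horizontal. Since $\p_{t_q}+\p_{q'}=\p_q$, there is a Mayer--Vietoris sequence
\[H^1_{\p_{t_q}\cap\p_{q'}}(L)\to H^2_{\p_q}(L)\to H^2_{\p_{t_q}}(L)\oplus H^2_{\p_{q'}}(L)\to H^2_{\p_{t_q}\cap\p_{q'}}(L).\]
By (\ref{vanishing}), the first term and the summand $H^2_{\p_{t_q}}(L)$ are zero, and so is the last term when the pair is horizontal. Hence the restriction of $V$ to $P\times\{1\}$ is a local system, and the vertical maps embed $W$ in it.
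\end{proof}

\section{Applications}
\label{applications}

Let $G$ be a finitely presented group, and let $P$ be the poset of nonempty faces of a finite connected simplicial complex with fundamental group $G$. Local systems on $P$ are equivalent to finite dimensional representations of $G$ over $K$. In the same way, finite $G$-sets correspond to functors from $P$ to finite sets in which all maps are bijective. We apply Theorem \ref{universality} for two choices of $G$.

Say that an element of $G$ is \emph{detectable} if it has nontrivial image in some finite quotient of $G$. Finitely generated linear groups over any field are residually finite \cite{Malcev}, so an element that acts nontrivially in a finite dimensional representation is detectable.

\begin{theorem}[Slobodskoi \cite{Slobodskoi}; see {\cite[Section 2]{BW}}]
\label{Slob}
There is a finitely presented group $G$ for which no algorithm decides whether a given word in the generators represents a detectable element.
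\end{theorem}

Passing from words to finitely many partial actions, as we do next, is an idea used in \cite{BW2}.

\begin{lemma}
\label{words}
From a word $z$ in the generators of $G$ one can compute a finite list $W_1,\dots,W_m$ of representations of $P$, defined over the prime field, such that $z$ is detectable if and only if some $W_j$ embeds in a local system.
\end{lemma}
\begin{proof}
Represent $z$ by a closed path $p_0,p_1,\dots,p_\ell=p_0$ in which consecutive elements of $P$ are comparable. Let $T$ be the functor from $P$ to finite sets given by $T(p)=\{h\mid p_h\leq p\}$. Call a quotient functor $T'$ of $T$ \emph{admissible} if
\begin{itemize}
\item for $0\leq h<\ell$, the elements $h$ and $h+1$ have the same image in $T'(\max\{p_h,p_{h+1}\})$;
\item the elements $0$ and $\ell$ have different images in $T'(p_0)$.
\end{itemize}
There are finitely many admissible quotients, and they can be listed. Let the $W_j$ be their linearizations $K[T']$.

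Suppose that $z$ is detectable. Then it moves a point of some finite $G$-set; let $Y$ be the corresponding functor. Transporting this point along the path gives elements of the sets $Y(p_h)$, and hence a morphism $T\to Y$. Its image $T'$ is admissible, and $K[T']$ embeds in the local system $K[Y]$.

Conversely, let $K[T']$ be embedded in a local system $V$, and let $v_h\in V_{p_h}$ be the image of $h$. The first condition says that $v_\ell$ is the transport of $v_0$ along the path, and the second gives $v_\ell\neq v_0$. So $z$ acts nontrivially on $V_{p_0}$ and is detectable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{undecidable}]
Take $G$ as in Theorem \ref{Slob}, and let $(I,i)$ be attached to $P$ by Definition \ref{tests}. Neither $i$ nor the generators of $I$ depend on $K$. By Lemma \ref{words} and Theorem \ref{universality}, a word $z$ is detectable if and only if one of the modules $N(W_1),\dots,N(W_m)$ is $(I,i)$-realizable. This proves (1).

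Suppose that a computable bound $b(N)$ as in (2) exists. Given $z$, compute an integer $d\geq1$ with $d\geq n^2b(N(W_j))$ for all $j$. By the last statement of Theorem \ref{universality} and the proof of Lemma \ref{words}, $z$ is detectable if and only if it has nontrivial image under some homomorphism $G\to\GL_d(\overline{K})$. This asks whether a finite system of polynomial equations and inequations over the prime field has a solution in $\overline{K}$, which is decidable by elimination. We have contradicted Theorem \ref{Slob}.
\end{proof}

\begin{remark}
By Theorem \ref{universality}(2), the problem stays undecidable if the source is required to be squarefree, or to be positively $\mathbf t$-determined in the sense of \cite{Miller,Lu} for a fixed $\mathbf t\geq(1,\dots,1)$. We have not tried to make $n$ small.
\end{remark}

\begin{proof}[Proof of Theorem \ref{roots}]
Let $G=\langle a,b,z\mid z=[a,b],\ z\text{ central}\rangle$ be the Heisenberg group. Choose the simplicial complex so that $z$ is represented by a full subcomplex $\Gamma$ homeomorphic to a circle. For instance, take a barycentric subdivision of a triangulation of the Heisenberg nilmanifold in which a fiber is a subcomplex.

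The faces that meet $\Gamma$ form a connected upper set $U\subseteq P$, and $p\mapsto p\cap\Gamma$ is an order preserving retraction of $U$ onto the face poset of $\Gamma$. Take the rank one local system on $\Gamma$ in which one map is $\lambda$ and the others are $1$, with the convention that its monodromy is $\lambda$. Pull it back to $U$ and extend it by zero to a representation $W_\lambda$ of $P$. Put $N_\lambda=N(W_\lambda)$.

On each $\dn p$, the maps to the value at $p$ identify $W_\lambda$ with $W_1$. On $\dn p\cap\dn p'$, two of these identifications differ by a power of $\lambda$. Every $Z_A$ lies in some $\dn p$. So by Lemma \ref{colimits}(2), $N_\lambda$ has the same components as $N_1$, and its structure maps are those of $N_1$ multiplied by powers of $\lambda$.

A morphism from $W_\lambda$ to a local system $V$ is the same as a morphism between their restrictions to $\Gamma$, and it is injective if it is nonzero. By Theorem \ref{universality}, $N_\lambda$ is therefore realizable if and only if $\lambda$ is an eigenvalue of $z$ in a finite dimensional representation of $G$. If the eigenspace has dimension $d>0$, then it is $G$-stable and the commutator $z$ has determinant $1$ on it, so $\lambda^d=1$. Conversely, if $\lambda^d=1$, let $a$ act on $K^d$ by $\operatorname{diag}(1,\lambda,\dots,\lambda^{d-1})$ and $b$ by the cyclic shift. Then $z$ acts by $\lambda$.
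\end{proof}

\section{Complete intersections and direct summands}
\label{positive}

We return to $S=K[x_1,\dots,x_n]$ and treat two situations in which a characterization does exist. The first extends the description in \cite{Lu} of the realizable modules for the maximal ideal. The complex $X$ in the proof is the graded version of the derived completion of \cite{GreenleesMay}, and $\gHom$ denotes the module spanned by the homogeneous maps of all degrees.

\begin{theorem}
\label{ci}
Let $I=(f_1,\dots,f_c)$, where $c\geq1$ and the $f_r$ are pairwise coprime nonconstant monomials. Let $N$ be a $\nu$-determined $I$-torsion module, and call $x_j$ \emph{low} in $a\in\ZZ^n$ if $a_j<-\nu$.
\begin{enumerate}
\item For $0\leq i<c$, the module $N$ is $(I,i)$-realizable if and only if the following hold for all $a$.
\begin{enumerate}
\item If some variable that is low in $a$ divides no $f_r$, then $N_a=0$.
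\item If some variable that is low in $a$ divides $f_r$, then $f_r\colon N_{a-\deg f_r}\to N_a$ is bijective.
\item If more than $i$ of the $f_r$ are divisible by a variable that is low in $a$, then $N_a=0$.
\end{enumerate}
\item $N$ is $(I,c)$-realizable if and only if it is the cokernel of a map between finite direct sums of shifts of $H^c_I(S)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $\sigma\subseteq\{1,\dots,c\}$, put $f_\sigma=\prod_{r\in\sigma}f_r$.

(1) Suppose that $N=H^i_I(M)$. Since $N$ is $\nu$-determined, we may assume that the low coordinates of $a$ are very negative. Then $(M_{f_\sigma})_a=0$ unless every low variable divides $f_\sigma$. This gives (a) and (c). It also gives (b), since only the terms with $r\in\sigma$ contribute to the \v{C}ech complex in the two degrees concerned.

Conversely, assume (a), (b) and (c). Let $X=\gHom(\Cech(I),N)$, indexed homologically. Thus $X_0=N$ and $X_j=\bigoplus_{|\sigma|=j}N^\sigma$, where
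\[(N^\sigma)_a=\varprojlim_t N_{a-t\deg f_\sigma}=N_{a-t\deg f_\sigma}\quad\text{for }t\gg0.\]
Each $N^\sigma$ is $\nu$-determined, and $X_j=0$ for $j>i$ by (c). Suppose that some variable is low in $a$. If it divides no $f_r$, then $X$ is zero in degree $a$ by (a). If it divides $f_r$, then by (b) the maps $(N^{\sigma\cup\{r\}})_a\to(N^\sigma)_a$ with $r\notin\sigma$ are bijective, so $X$ is exact in degree $a$. Hence the homology modules of $X$ are $\nu$-bounded, and in particular finitely generated. For $\sigma\neq\emptyset$, the element $f_\sigma\in I$ acts bijectively on $N^\sigma$. It follows that $\RG_I(X)\cong\RG_I(N)\cong N$.

Choose a quasi-isomorphism $F\to X$, where $F$ is a complex of finitely generated free modules in homological degrees $\geq0$. Put $M=\coker(F_{i+1}\to F_i)$. Since $X$ has no homology above degree $i$, there is an exact triangle
\[F_{<i}\to X\to M[i]\to F_{<i}[1].\]
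As $H^j_I(S)=0$ for $j<c$, the complex $\RG_I(F_{<i})$ has cohomology only in degrees $\geq c-i+1\geq2$. Therefore $N\cong H^i_I(M)$.

(2) Put $H=H^c_I(S)$, so that $H^c_I(M)=H\otimes_SM$. A free presentation of a source gives the required presentation of $N$. For the converse, $H$ is the union of its submodules $(0:_H(f_1^t,\dots,f_c^t))$, which are shifts of $S/(f_1^t,\dots,f_c^t)$. Hence $\gHom(H,H)$ is the degreewise inverse limit of the rings $S/(f_1^t,\dots,f_c^t)$, which is $S$. So every map between finite sums of shifts of $H$ has the form $H\otimes\varphi$ for a matrix $\varphi$ over $S$, and its cokernel is $H^c_I(\coker\varphi)$.
\end{proof}

For an arbitrary monomial ideal, one module is enough to test whether $N$ is a summand of a realizable module.

\begin{theorem}
\label{summands}
Let $I$ be a monomial ideal, $i\geq0$, and $N$ a finitely determined module. One can construct a finitely generated module $M_N$ and a map $\eta\colon N\to H^i_I(M_N)$ such that $N$ is a direct summand of an $(I,i)$-realizable module if and only if $\eta$ is split injective. In particular, this property of $N$ is decidable.
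\end{theorem}
\begin{proof}
Let $N$ be $\nu$-determined. We first show that only $\nu$-bounded modules need to be considered. Let $M$ be $\mu$-bounded, with $\mu\geq\nu$. Let $\theta\colon\ZZ^n\to\ZZ^n$ replace every coordinate $\geq\nu$ by $\mu$ and every coordinate $<-\nu$ by $-\mu-1$. The formula $(M^\theta)_a=M_{\theta(a)}$ defines an exact functor, and $M^\theta$ is $\nu$-bounded. Moreover $(M^\theta)_f\cong(M_f)^\theta$ naturally for all monomials $f$, and $N^\theta\cong N$. So if $N$ is a summand of $H^i_I(M)$, it is a summand of $H^i_I(M^\theta)$.

Now let $M$ be $\nu$-bounded, and write $(\Cech^\bullet,d)$ for $\Cech(I)\otimes M$. A map $N\to H^i_I(M)$ is represented by linear maps
\[z_a\colon N_a\to\Cech^{\,i}_a,\qquad h_{a,j}\colon N_a\to\Cech^{\,i-1}_{a+\varepsilon_j},\]
with all degrees in the box $[-\nu-1,\nu]^n$, such that
\begin{equation}
\label{system}
dz_a=0,\qquad x_jz_a-z_{a+\varepsilon_j}x_j=dh_{a,j}.
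\end{equation}
Conversely, every solution of (\ref{system}) defines such a map. For $a$ in the box, $(M_f)_a=M_b$, where $b$ is obtained from $a$ by setting $b_j=\nu$ for the $x_j$ dividing $f$; this space is zero unless $b\in[-\nu,\nu]^n$. After choosing bases of the $N_a$, we may thus regard (\ref{system}) as a finite system of homogeneous $S$-linear equations in finitely many homogeneous elements of $M$. The system does not depend on $M$, and its unknowns and equations have degrees in $[-\nu,\nu]^n$.

Let $M_N$ have the unknowns as generators and the equations as relations. It is $\nu$-bounded, and the tautological solution defines $\eta$. Every map $N\to H^i_I(M)$ with $M$ $\nu$-bounded has the form $H^i_I(\varphi)\circ\eta$ for some $\varphi\colon M_N\to M$. If one of these maps is split injective, then so is $\eta$. The converse is clear, and whether $\eta$ splits is a problem of linear algebra on the box.
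\end{proof}

Comparing Theorem \ref{summands} with Theorem \ref{undecidable}(1) gives the following.

\begin{corollary}
For the pair $(I,i)$ of Theorem \ref{undecidable}, some direct summand of an $(I,i)$-realizable module is not $(I,i)$-realizable.
\end{corollary}

\end{document}
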